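\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prb}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\CAT}{\operatorname{CAT}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Isometry groups of negatively curved spaces}
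\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every second countable Lie group is the full isometry group of a complete connected Riemannian manifold of sectional curvature at most $-1$, and that every locally compact Polish group is the full isometry group of a proper, geodesically complete, locally $\CAT(-1)$ space. For almost connected groups both spaces can be taken simply connected. In particular, every connected Lie group, linear or not, is the isometry group of a Hadamard manifold. It is also proved that if $K$ is a maximal compact subgroup of a Lie group $G$ with finitely many components, then $\R\times G/K$ carries a complete $G$-invariant metric of curvature at most $-1$.
\end{abstract}
\maketitle

\section{Introduction}

Manifolds and Lie groups in this paper are second countable, and Lie groups need not be connected. A metric space is \emph{proper} if its closed balls are compact. We write $\Iso(X)$ for the group of all isometries of $X$ onto itself, with the topology of pointwise convergence. A locally compact group $G$ is \emph{almost connected} if its quotient by the identity component $G^0$ is compact. A \emph{Hadamard manifold} is a complete simply connected Riemannian manifold of nonpositive sectional curvature.

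Gao and Kechris \cite{gk} proved that each Polish group is the isometry group of a Polish metric space. The space can be chosen compact for a compact group (Melleray \cite{mel}) and proper for a locally compact one (Malicki and Solecki \cite{ms}). Niemiec \cite{nie} asked how nice the space can be. He characterized the groups of homeomorphisms that are isometry groups of proper metrics, and deduced that every Lie group is the isometry group of a manifold with a suitable distance function. That distance need not be Riemannian, or even geodesic. Riemannian realizations of compact Lie groups are due to Saerens and Zame \cite{sz} and Bedford and Dadok \cite{bd}. Winkelmann \cite{win} realized connected Lie groups as automorphism groups of Stein manifolds.

These results give no control of curvature, and in negative curvature one expects strong restrictions. A closed negatively curved manifold has a finite isometry group. Homogeneous negatively curved manifolds come from a very special class of solvable groups \cite{hei}. Isometry groups of proper $\CAT(0)$ spaces have a rigid structure theory under minimality or cocompactness assumptions \cite{cm}. On the other hand, every countable discrete group is the isometry group of a hyperbolic surface \cite{all} and of a hyperbolic $3$-manifold \cite{fm}, and every finite group is the isometry group of a closed hyperbolic manifold of any dimension $n\ge2$ \cite{bl}. This leads to three questions.
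\begin{enumerate}[(Q1)]
\item Which groups are isometry groups of complete negatively curved manifolds?
\item Which groups are isometry groups of proper geodesic spaces of negative curvature?
\item For a connected group, can the space be simply connected?
\end{enumerate}
Our main results say that negative curvature imposes no restriction at all.

\begin{Thm}\label{thm:lie}
For a topological group $G$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $G$ is a Lie group;
\item $G$ is isomorphic to $\Iso(M)$ for a complete connected Riemannian manifold $M$ of sectional curvature at most $-1$.
\end{enumerate}
If $G$ has finitely many components, or is a closed subgroup of a Lie group with finitely many components, then $M$ can be chosen to be a Hadamard manifold.
\end{Thm}

\begin{Thm}\label{thm:lc}
For a topological group $G$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
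\item $G$ is locally compact and Polish;
\item $G$ is isomorphic to $\Iso(X)$ for a proper geodesic space $X$ that is geodesically complete and locally $\CAT(-1)$.
\end{enumerate}
If $G$ is almost connected, then $X$ can be chosen to be $\CAT(-1)$.
\end{Thm}

The first difficulty is to make a connected Lie group act properly on any Hadamard manifold at all. A closed subgroup of $\mathrm{GL}_n(\R)$ acts on the symmetric space of that group. This does not help with the universal cover of $\mathrm{Sp}_{2n}(\R)$, or with its extensions by solvable groups. The natural contractible $G$-manifold is $G/K$, where $K$ is a maximal compact subgroup, but already for the Heisenberg group it has no invariant metric of nonpositive curvature. One extra dimension turns out to be enough.

\begin{Thm}\label{thm:cusp}
Let $G$ be a Lie group with finitely many components and let $K$ be a maximal compact subgroup of $G$. Then $\R\times G/K$, with $G$ acting on the second factor, carries a complete $G$-invariant Riemannian metric of sectional curvature at most $-1$.
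\end{Thm}

\begin{Cor}\label{cor:dim}
For $G$ and $K$ as above, consider the Hadamard manifolds of curvature at most $-1$ on which $G$ acts properly and isometrically. Their least dimension is $\dim G/K$ if $G/K$ has an invariant metric of negative curvature, and $\dim G/K+1$ otherwise.
\end{Cor}

Special cases of Theorem~\ref{thm:cusp} are known from the study of cusps. If $G/K$ is nonpositively curved, one takes the warped product of Bishop and O'Neill \cite{bo}. Nilpotent groups are treated in \cite{bk}, the group $\mathrm{Sol}$ in \cite{np}, and certain circle bundles in \cite{bel}; see also \cite[\S17]{sur}. We follow the idea of those papers, which is to shrink different directions at different rates. Two other ingredients also have predecessors. Lemma~\ref{lem:bundle} is an equivariant version, over a noncompact base and without bounded geometry, of Anderson's theorem on vector bundles \cite{and}. Lemma~\ref{lem:rigid} adapts to noncompact groups the perturbation arguments of \cite{ebi,sz,bd,chi}. The use of pairs of points in Section~\ref{sec:lc} was suggested by the symmetrized $2$-hull of \cite{nie}.

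Section~\ref{sec:cusp} contains the proofs of Theorem~\ref{thm:cusp} and Corollary~\ref{cor:dim}. In Section~\ref{sec:lie} we make the action faithful, remove all unwanted isometries, and prove Theorem~\ref{thm:lie}. In Section~\ref{sec:lc} we glue the resulting manifolds together to prove Theorem~\ref{thm:lc}.

\begin{Rem}
Theorem~\ref{thm:lie} is sharp in two respects. First, the curvature cannot also be bounded below. If $\mathrm{Sol}$ acted properly on a complete manifold of pinched negative curvature, the action would lift to the universal cover. A lattice of $\mathrm{Sol}$ would then be a discrete solvable group of isometries that is not virtually nilpotent, which is impossible \cite{bow}. Second, $M$ cannot always be simply connected. If an infinite locally finite countable group acts on a Hadamard manifold, the fixed sets of an exhausting chain of finite subgroups are nonempty, connected and totally geodesic. They stabilize for reasons of dimension, so the action is not proper.
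\end{Rem}

\subsection*{Notation and terminology}
Actions are continuous, and actions of Lie groups on manifolds are smooth. A proper action may have a compact kernel. The isometry group of a proper metric space is locally compact and Polish, and it acts properly \cite{gk}. For a connected Riemannian manifold it is a Lie group \cite{mys}. This proves that (ii) implies (i) in Theorems~\ref{thm:lie} and~\ref{thm:lc}. A continuous bijective homomorphism of Polish groups is a homeomorphism, so in the other direction we need not check the continuity of inverses. A space is \emph{geodesically complete} if every local geodesic extends to one defined on $\R$.

We use the following facts about a Lie group $G$ with finitely many components \cite[Chapter XV]{hoc}. Every compact subgroup lies in a maximal one, all maximal compact subgroups $K$ are conjugate, and $G/K$ is diffeomorphic to a Euclidean space. The image of $K$ in the quotient by a closed connected normal subgroup is again maximal compact. By Abels' theorem \cite{abe}, every manifold with a proper action of $G$ admits a smooth equivariant map to $G/K$. By the Gleason--Yamabe theorem \cite{mz}, an almost connected group has arbitrarily small compact normal subgroups with Lie quotient. It follows that it also has a largest compact normal subgroup.

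Sectional curvature is denoted by $\sec$; bounds on it are vacuous in dimensions $0$ and $1$. We view the curvature tensor as the symmetric form $\Rm(a\wedge b,c\wedge d)=\langle R(a,b)d,c\rangle$ on bivectors. Thus $\sec(\sigma)=\Rm(\xi,\xi)$ for a unit bivector $\xi$ representing the plane $\sigma$. For a positive function $u$ one has
\begin{equation}\label{eq:conf}
\sec_{u^{-2}g}(\sigma)=u^2\sec_g(\sigma)+u\tr_\sigma\Hess u-|\nabla u|^2,
\end{equation}
where the right side is computed in $g$ (see \cite[1.159]{bes}). If $\sec_g\le0$, then $dt^2+e^{2t}g$ has $\sec\le-1$ \cite{bo}. Any negative upper bound can be made equal to $-1$ by scaling.

\section{Proper actions of Lie groups on Hadamard manifolds}\label{sec:cusp}

Theorem~\ref{thm:cusp} will be proved by induction, using the following notion.

\begin{Def}
Let $M$ be a homogeneous space of a Lie group $G$. A \emph{cusp metric} for $M$ is a $G$-invariant Riemannian metric $dt^2+g_t$ on $(-\infty,0]\times M$ such that $\partial_tg_t$ is positive definite and $\sec\le-c$ for some constant $c>0$.
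\end{Def}

For a cusp metric, $\Hess t=\frac12\partial_tg_t$ is positive definite on $\ker dt$ and has $\partial_t$ in its kernel. We first record a standard computation.

\begin{Lem}\label{lem:curv}
Let $(N,g)$ be a Riemannian manifold and let $\gamma$ be a smooth map from $N$ to the inner products on $\R^n$. Give $N\times\R^n$ the metric $g+\gamma$, and put $S_X=\frac12\gamma^{-1}X(\gamma)$. Let $X,Y$ be tangent to $N$, let $U,V$ be tangent to $\R^n$, and let $(X_i)$ be an orthonormal basis of the tangent space of $N$. Then $\Rm$ restricts to the curvature of $g$ on $\Lambda^2TN$, its components with an odd number of entries tangent to $\R^n$ vanish, and
\begin{align}
\Rm(X\wedge U,Y\wedge V)&=-\langle((\nabla_XS)_Y+S_XS_Y)U,V\rangle,\label{eq:mixed}\\
\Rm(X\wedge Y,U\wedge V)&=\langle[S_X,S_Y]U,V\rangle,\label{eq:cross}\\
\Rm(U\wedge V,U\wedge V)&=-\sum_i\bigl(\langle S_{X_i}U,U\rangle\langle S_{X_i}V,V\rangle-\langle S_{X_i}U,V\rangle^2\bigr).\label{eq:vert}
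\end{align}
\end{Lem}
\begin{proof}
The reflection of $\R^n$ in any point induces an isometry. This gives the first two assertions. For constant $U$ the Koszul formula gives $\nabla_XU=\nabla_UX=S_XU$. Differentiating once more, and using $dS(X,Y)=-2[S_X,S_Y]$, we get
$$R(U,X)Y=-((\nabla_XS)_Y+S_XS_Y)U,\qquad R(X,Y)U=-[S_X,S_Y]U.$$
Each $S_X$ is self-adjoint, so \eqref{eq:mixed} and \eqref{eq:cross} follow. Formula \eqref{eq:vert} is the Gauss equation of the flat fibres.
\end{proof}

The next result is the inductive step. The subgroup $A$ need not be central, and the extension need not split.

\begin{Pro}\label{pro:step}
Let $G$ be a Lie group, $K$ a compact subgroup, and $A\cong\R^n$ a closed normal subgroup. If $G/KA$ has a cusp metric, then so does $G/K$.
\end{Pro}
\begin{proof}
The projection $G/K\to M=G/KA$ is a principal $A$-bundle. Fix any invariant Riemannian metric on $G/K$. Its vertical part is a $G$-invariant tensor of the form $m(\theta,\theta)$. Here $\theta$ is the connection form of the distribution orthogonal to the fibres, and $m$ assigns an inner product on $\R^n$ to each point of $M$. Fix $x_0\in M$ and a local section that is horizontal at $x_0$. In the resulting trivialization, with fibre coordinate $v$, we have $\theta=dv+\beta$. The $\R^n$-valued form $\beta$ is defined near $x_0$ in $M$, and $\beta(x_0)=0$.

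Let $g=dt^2+g_t$ be a cusp metric for $M$ with $\sec\le-c$. We shall show that
$$\hat g=g+e^{2w(t)}m(\theta,\theta)$$
is a cusp metric for $G/K$ if $w$ is suitably chosen. Put $\lambda=w'$, and assume for now that
\begin{equation}\label{eq:w}
w\le0,\qquad\lambda\ge1,\qquad\lambda'\ge-\tfrac12\lambda^2.
\end{equation}
Then only the curvature bound needs to be checked. By invariance it suffices to do so at the points $z=(t_0,x_0,0)$. Below, $C$ and the constants implicit in $O(\cdot)$ may depend on $t_0$. They are bounded when $t_0$ stays in a compact set, and \emph{they do not depend on $w$}.

Put $\eta=e^{w(t_0)}$ and use the fibre coordinate $y=\eta v$. Then
$$\hat g=g+e^{2(w-w(t_0))}m(dy+\eta\beta,dy+\eta\beta).$$
Compare this with $\tilde g=g+e^{2(w-w(t_0))}m(dy,dy)$. The two metrics agree at $z$, and their coefficients have first derivatives $O(\lambda)$ there. Since $\beta(x_0)=0$, the first derivatives of $\hat g-\tilde g$ at $z$ are $O(\eta)$ and the second derivatives are $O(\eta\lambda)$. The coordinate formula for the curvature tensor therefore gives
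\begin{equation}\label{eq:compare}
|\Rm_{\hat g}-\Rm_{\tilde g}|\le C\eta\lambda\qquad\text{at }z.
\end{equation}

Lemma~\ref{lem:curv} applies to $\tilde g$ with $S=dw\cdot I+S^0$, where $S^0=\frac12m^{-1}dm$ does not depend on $w$. Write a unit decomposable bivector at $z$ as $\xi=\xi_0+\xi_1+\xi_2$, where $\xi_j$ has $j$ factors tangent to $\R^n$. The summands are orthogonal, and $\xi_0$ and $\xi_2$ are decomposable. For $\Rm=\Rm_{\tilde g}$ we have
$$\Rm(\xi,\xi)=\Rm(\xi_0,\xi_0)+2\Rm(\xi_0,\xi_2)+\Rm(\xi_2,\xi_2)+\Rm(\xi_1,\xi_1).$$
The scalar part of $S$ drops out of the commutator in \eqref{eq:cross}. Together with \eqref{eq:vert}, this bounds the sum of the first three terms by
$$-c|\xi_0|^2+C|\xi_0||\xi_2|-(\lambda^2-C\lambda)|\xi_2|^2.$$
For the last term note that
\begin{multline*}
(\nabla_XS)_Y+S_XS_Y=\bigl((\lambda'+\lambda^2)dt^2+\lambda\Hess t\bigr)(X,Y)\,I\\
+\lambda\,dt(X)S^0_Y+\lambda\,dt(Y)S^0_X+O(|X||Y|).
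\end{multline*}
Write $\xi_1=\sum_jY_j\wedge e_j$ with $(e_j)$ an orthonormal basis of $\R^n$, and put $a^2=\sum_jdt(Y_j)^2$. We have $\Hess t\ge(g-dt^2)/C$. So \eqref{eq:mixed} and \eqref{eq:w} give
\begin{align*}
\Rm(\xi_1,\xi_1)&\le-\tfrac12\lambda^2a^2-\tfrac{\lambda}{C}(|\xi_1|^2-a^2)+C\lambda a|\xi_1|+C|\xi_1|^2\\
&\le-\tfrac14\lambda^2a^2-\tfrac{\lambda}{C}(|\xi_1|^2-a^2)+(C^2+C)|\xi_1|^2.
\end{align*}
Hence $\Rm(\xi,\xi)\le-c/2$ once $\lambda(t_0)$ is large enough in terms of $C$ and $c$. In view of \eqref{eq:compare}, there is a continuous nonincreasing function $\Lambda\colon(-\infty,0]\to[1,\infty)$, independent of $w$, such that $\sec_{\hat g}\le-c/4$ whenever $\lambda'\ge-\lambda^2/2$ and
\begin{equation}\label{eq:want}
\lambda\ge\Lambda,\qquad e^w\lambda\le1/\Lambda.
\end{equation}
(These conditions imply \eqref{eq:w}.)

It remains to find such a function $w$. Choose a smooth $\eps>0$ on $(-\infty,0]$ with $\eps(t)\le1/(2\Lambda(t-1))$ and $|\eps'|\le1/2$. A locally finite sum of bump functions with small coefficients will do. Put $\lambda=1/\eps$, so that $\lambda\ge\Lambda$ and $\lambda'=-\eps'\lambda^2\ge-\lambda^2/2$. Let $w$ be the primitive of $\lambda$ with $e^{w(0)}\lambda(0)=1/\Lambda(-1)$. Then
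$$(\log(e^w\lambda))'(t)=\lambda(t)(1-\eps'(t))\ge\Lambda(t-1).$$
For $-1\le t\le0$ this gives $e^w\lambda\le1/\Lambda(-1)\le1/\Lambda(t)$. For $t\le-1$, integration over $[t,t+1]$ gives $e^w\lambda\le e^{-\Lambda(t)}\le1/\Lambda(t)$. So \eqref{eq:want} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
We first show, by induction on $\dim G$, that $G/K$ has a cusp metric. Dividing $G$ by its largest compact normal subgroup does not change $G/K$. So assume that $G$ has no nontrivial compact normal subgroup.

Suppose that the radical of $G^0$ is nontrivial. The last nontrivial term $A$ of its closed derived series is a closed connected abelian normal subgroup of $G$. Its maximal torus is normal in $G$ and hence trivial, so $A\cong\R^n$ with $n\ge1$. Since $KA/A$ is maximal compact in $G/A$, the space $G/KA$ has a cusp metric by induction. Now apply Proposition~\ref{pro:step}.

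Suppose next that $G^0$ is semisimple, possibly trivial. Its centre $Z$ is discrete and finitely generated. The torsion subgroup of $Z$ is finite and normal in $G$, so $Z\cong\Z^n$ for some $n\ge0$. Conjugation makes $G$ act linearly on $A=Z\otimes\R$, with $G^0$ acting trivially. Put
$$G_1=(A\rtimes G)/\{(-z,z):z\in Z\}.$$
This Lie group has finitely many components. It contains $G$ as a closed subgroup and $A$ as a closed normal subgroup. Moreover $G_1/A\cong G/Z$, and $G_1^0/G^0\cong A/Z$ is a torus.

Let $K_1\supset K$ be maximal compact in $G_1$. The identity component of $G_1/A$ is semisimple with trivial centre. Thus $G_1/K_1A$ is a symmetric space, and the Killing form induces on it a $G_1$-invariant metric $g$ with $\sec\le0$. Then $dt^2+e^{2t}g$ is a cusp metric for it. By Proposition~\ref{pro:step}, $G_1/K_1$ has a cusp metric as well. The group $K_1^0$ maps onto the torus $G_1^0/G^0$, so $G$ acts transitively on $G_1/K_1$. The stabilizer $G\cap K_1$ is compact and contains $K$, so it equals $K$. This finishes the induction.

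Now take a cusp metric $g$ for $G/K$ with $\sec\le-c$, where $c\le1$. Put $u=1-e^t$ and consider $u^{-2}g$ on $(-\infty,0)\times G/K$. We have $\Hess u=-e^t(dt^2+\Hess t)\le0$. By \eqref{eq:conf}, the new metric satisfies
$$\sec\le-cu^2-(1-u)^2\le-c/2.$$
A primitive $r$ of $dt/u$ identifies $(-\infty,0)$ with $\R$ and has unit gradient. Since $G$ acts cocompactly on each slab $\{|r|\le R\}$, the metric is complete. It remains to rescale.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Let $G$ act properly and isometrically on a Hadamard manifold $E$. By Cartan's theorem $K$ fixes a point, and by maximality $K$ is the whole stabilizer of this point. Its orbit is a closed submanifold diffeomorphic to $G/K$. So $\dim E\ge\dim G/K$, with equality only if $E=G/K$. Now apply Theorem~\ref{thm:cusp}.
\end{proof}

\section{Isometry groups of negatively curved manifolds}\label{sec:lie}

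The action in Theorem~\ref{thm:cusp} kills every compact normal subgroup. We recover these subgroups by passing to a vector bundle.

\begin{Lem}\label{lem:bundle}
Let a Lie group $Q$ act properly and isometrically on a complete connected Riemannian manifold $B$ with $\sec\le-1$. Let $\mathcal V\to B$ be a $Q$-equivariant vector bundle with an invariant fibre metric and an invariant metric connection. Then there are a smooth invariant function $\eps>0$ on $B$ and a complete invariant metric on the disc bundle $\Omega=\{v\in\mathcal V:|v|<\eps\}$ such that $\sec\le-1/2$ and the zero section is a totally geodesic isometric copy of $B$.
\end{Lem}
\begin{proof}
Let $g$ be the connection metric on $\mathcal V$. Its vertical part $g_{\mathrm v}$ is the fibre metric, and its horizontal part is pulled back from $B$. It is complete, and the zero section is totally geodesic because it is the fixed set of $v\mapsto-v$. The gradient of $|v|^2$ is twice the radial vector field. The flow of that field preserves the horizontal distribution and scales $g_{\mathrm v}$. Hence $\Hess|v|^2=2g_{\mathrm v}$.

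For a tangent plane $\sigma$ put $\tau=(\tr_\sigma g_{\mathrm v})^{1/2}$. Sectional curvature depends smoothly on the plane, and it is at most $-1$ on planes tangent to the zero section. So there is a continuous invariant function $C\ge1$ on $B$ such that
\begin{equation}\label{eq:lip}
\sec_g(\sigma)\le-1+C(|v|+\tau)\qquad\text{at points with }|v|\le1.
\end{equation}
Put $\delta=1/(8C)$. Choose a smooth invariant $\eps>0$ on $B$ whose pull-back to $\mathcal V$ satisfies
$$\eps\le\delta,\qquad|d\eps|\le\delta,\qquad|\Hess\eps|\le\delta\qquad\text{on }\{|v|\le1\}.$$
To do so, take an invariant locally finite partition of unity $(\chi_i)$ on $B$ whose supports are compact modulo $Q$. Then put $\eps=\sum c_i\chi_i$ with sufficiently small $c_i>0$.

On $\Omega$ let $s=|v|/\eps$, $\varphi=s^2$ and $u=1-\varphi$. The vertical part of $\nabla\varphi$ has length $2s/\eps$. For a unit vector $Y$ with vertical part $U$,
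\begin{align*}
\eps^2\Hess\varphi(Y,Y)&=2|U|^2-8\eps^{-1}\langle v,U\rangle d\eps(Y)+s^2\bigl(6\,d\eps(Y)^2-2\eps\Hess\eps(Y,Y)\bigr)\\
&\ge2|U|^2-8\delta s|U|-2\delta^2s^2\ge|U|^2-\tfrac12s^2.
\end{align*}
Thus $\eps^2\tr_\sigma\Hess\varphi\ge\tau^2-s^2$. By \eqref{eq:conf} and \eqref{eq:lip}, and since $0<u\le1$,
\begin{align*}
\sec_{u^{-2}g}(\sigma)&\le u^2(-1+C\eps+C\tau)-u\frac{\tau^2-s^2}{\eps^2}-\frac{4s^2}{\eps^2}\\
&\le-u^2\bigl(1-C\eps-\tfrac14C^2\eps^2\bigr)-3s^2\le-\tfrac12u^2-3s^2\le-\tfrac12.
\end{align*}
The zero section is still the fixed set of an isometry, and $u=1$ on it.

Finally, a curve of finite length for $u^{-2}g$ has finite $g$-length, so it converges in $\mathcal V$. The function $u$ is smooth on $\mathcal V$ and vanishes on $\partial\Omega$. If the limit were in $\partial\Omega$, then $u$ would be at most a constant times the remaining $g$-length, and the length for $u^{-2}g$ would be infinite. So $u^{-2}g$ is complete.
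\end{proof}

The next lemma removes the unwanted isometries.

\begin{Lem}\label{lem:rigid}
Let a Lie group $Q$ act properly and isometrically on a complete connected Riemannian manifold $(M,g_0)$ with $\sec\le-c<0$ and $\dim M\ge2\dim Q+2$. Let $p\in M$ have trivial stabilizer, and let $F\subset M\setminus\{p\}$ be closed and invariant. Then there is a complete invariant metric $g$, equal to $g_0$ near $F$, such that $\sec_g\le-c/2$ and $\Iso(M,g)=Q$.
\end{Lem}
\begin{proof}
Put $n=\dim M$ and $k=n-\dim Q$. By the slice theorem \cite{pal}, an invariant neighbourhood of $p$ is equivariantly diffeomorphic to $Q\times\R^k$, with $p=(e,0)$. Take a closed ball $D\subset\R^k$ about $0$ so small that $Q\times D$ is closed in $M$ and misses $F$. Denote its interior by $D^\circ$, and identify $x\in D$ with $(e,x)$.

Let $\mathcal M$ be the set of smooth invariant metrics that equal $g_0$ outside $Q\times D$ and satisfy $g>g_0/2$ and $\sec_g<-c/2$. All of them are complete. With the $C^\infty$ topology along $\{e\}\times D$, the set $\mathcal M$ is a nonempty open subset of an affine Fr\'echet space. So it is a Baire space. Let $\mathrm{sc}$ denote scalar curvature, and put
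$$J_g=(\mathrm{sc}_g,\Delta_g\mathrm{sc}_g,\dots,\Delta_g^n\mathrm{sc}_g)\colon M\to\R^{n+1}.$$
This map is invariant under all isometries of $g$.

\smallskip
\textbf{S1.} \emph{If $x\in D^\circ$ and $T\subset M\setminus Qx$ is compact, then the condition $J_g(x)\notin J_g(T)$ is open and dense in $\mathcal M$.}

Openness is clear. Given $g$, let $|\cdot|$ be the norm on $\R^k$ defined by the quotient metric at $x$. For $a\in\R^{n+1}$ consider the invariant function
$$f_a(y)=\chi(y)\sum_{j=1}^{n+1}a_j|y-x|^{2j}.$$
Here $\chi$ equals $1$ near $x$ and has compact support in $D^\circ$, disjoint from the closed set $QT$. For small $a$ the metric $g_a=e^{2f_a}g$ belongs to $\mathcal M$, and $J_{g_a}=J_g$ on $T$. We have
$$\mathrm{sc}_{g_a}=e^{-2f_a}\bigl(\mathrm{sc}_g-2(n-1)\Delta_gf_a-(n-1)(n-2)|\nabla f_a|^2\bigr).$$
So the $j$th coordinate of $J_{g_a}(x)$ depends only on the $2j$-jet of $f_a$ at $x$. The derivatives of order $2j$ enter it only through $-2(n-1)\Delta_g^jf_a(x)$. This coordinate therefore equals $b_ja_j$ plus a smooth function of $a_1,\dots,a_{j-1}$, where
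$$b_j=-2(n-1)\Delta_{\R^k}^j|y|^{2j}\ne0.$$
It follows that $a\mapsto J_{g_a}(x)$ is a diffeomorphism of $\R^{n+1}$. The set $J_g(T)$ has measure zero, because $\dim M=n$. Hence $J_{g_a}(x)\notin J_g(T)$ for arbitrarily small $a$.

\smallskip
\textbf{S2.} \emph{Let $X_1,\dots,X_k$ be the lifts of the coordinate fields of $D^\circ$ that are $g$-orthogonal to the orbits. The condition that the $X_i$ and their brackets $[X_i,X_j]$ span $T_pM$ is open and dense in $\mathcal M$.}

Openness is again clear. On $Q\times D$ an invariant metric has the form $\bar g+m_y(\omega+\alpha,\omega+\alpha)$. Here $\bar g$ is a metric on $D$, $\omega$ is the left Maurer--Cartan form, $m_y$ is an inner product on the Lie algebra $\mathfrak q$, and $\alpha$ is a $\mathfrak q$-valued $1$-form on $D$. The condition says that the map $d\alpha-\frac12[\alpha,\alpha]\colon\Lambda^2\R^k\to\mathfrak q$ is onto at $0$. Adding to $\alpha$ a small compactly supported form that vanishes at $0$, we can change this map by any sufficiently small linear map. Since $\binom k2\ge\dim Q$, surjective maps are dense.

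\smallskip
By Baire's theorem some $g\in\mathcal M$ satisfies the condition of S2, and also that of S1 for all $x$ in a countable dense subset of $D^\circ$ and all $T$ in a compact exhaustion of $M\setminus Qx$. Let $\psi$ be an isometry of $g$. It preserves the orbit $Qx$ for each such $x$. By continuity it preserves every orbit in $Q\times D^\circ$. After composing with an element of $Q$, we may assume that $\psi(p)=p$. Now $\psi$ commutes with the projection to $D^\circ$ and preserves orthogonality. So it preserves the fields $X_i$ and their brackets. By S2, $d\psi_p$ is the identity, and hence so is $\psi$. The action of $Q$ is faithful because $p$ has trivial stabilizer.
\end{proof}

The two lemmas combine to give the tool that we use in the rest of the paper.

\begin{Pro}\label{pro:ext}
Let a Lie group $Q$ with finitely many components act properly and isometrically, not necessarily faithfully, on a Hadamard manifold $B$ with $\sec\le-c<0$. Then there are Hadamard manifolds $E$ of arbitrarily large dimension such that:
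\begin{enumerate}[\upshape(E1)]
\item $\sec_E\le-c/4$;
\item $\Iso(E)=Q$, and some point of $E$ has trivial stabilizer;
\item $B$ embeds in $E$ equivariantly and isometrically, as a closed totally geodesic submanifold.
\end{enumerate}
\end{Pro}
\begin{proof}
By scaling we may assume that $c=1$. Let $K$ be maximal compact in $Q$ and let $f\colon B\to Q/K$ be smooth and equivariant. Choose an orthogonal representation $V_0$ of $K$, of large dimension, containing a nonzero vector $v_0$ with trivial stabilizer. A sum of many copies of a faithful representation has such a vector. The bundle $Q\times_KV_0\to Q/K$ has an invariant metric connection, given by a $K$-invariant complement to the Lie algebra of $K$.

Pull this bundle back by $f$ and apply Lemma~\ref{lem:bundle}. The resulting disc bundle is a Hadamard manifold on which $Q$ acts properly. A small nonzero multiple of $v_0$ over a point of $f^{-1}(eK)$ has trivial stabilizer in $Q$. Now apply Lemma~\ref{lem:rigid}, with $F$ the zero section.
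\end{proof}

To deal with infinitely many components we need to realize all automorphisms of a connected group inside one group with finitely many components. The torus, whose automorphism group is $\mathrm{GL}_n(\Z)$, shows why a covering appears.

\begin{Lem}\label{lem:cover}
For every connected Lie group $L$ there are a connected covering group $q\colon L'\to L$ with torsion-free kernel, a Lie group $H$ with finitely many components containing $L'$ as a closed normal subgroup, and a homomorphism $\Aut(L)\to H$, $\alpha\mapsto\hat\alpha$, such that $q(\hat\alpha l\hat\alpha^{-1})=\alpha(q(l))$ for all $l\in L'$.
\end{Lem}
\begin{proof}
Write $L=\tilde L/D$ with $\tilde L$ simply connected. Let $D_0$ be the torsion subgroup of $D$, and put $L'=\tilde L/D_0$. A maximal compact subgroup of $\tilde L$ is simply connected, so its centre is finite. It contains all central elements of $\tilde L$ of finite order. Hence there are only finitely many such elements, and $\Aut(\tilde L)^0$ fixes each of them.

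The stabilizer $\mathcal A$ of $D_0$ is therefore open in $\Aut(\tilde L)$. The latter group is the automorphism group of a real Lie algebra, so it is real algebraic and has finitely many components. Put $H=L'\rtimes\mathcal A$, and let $\hat\alpha\in\mathcal A$ be the lift of $\alpha$ to $\tilde L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $H$ be a Lie group with finitely many components. By Theorem~\ref{thm:cusp} and Proposition~\ref{pro:ext}, $H$ acts properly on a Hadamard manifold $E$ such that $\sec\le-1/4$, $\dim E\ge2\dim H+2$, and some point has trivial stabilizer. Lemma~\ref{lem:rigid} applies to any closed subgroup of $H$. After scaling, this proves the last assertion of the theorem.

Now let $G$ be any Lie group. Apply Lemma~\ref{lem:cover} to $L=G^0$, and take $E$ as above for the resulting group $H$. Choose a countable free group $\Phi$ and a homomorphism $\sigma\colon\Phi\to G$ that induces a surjection onto $G/G^0$. For $f\in\Phi$ let $\alpha_f\in\Aut(L)$ be conjugation by $\sigma(f)$. Put
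$$\Gamma=\{(l\hat\alpha_f,f):l\in L',\ f\in\Phi\}\subset H\times\Phi.$$
This is a closed subgroup, and $(l\hat\alpha_f,f)\mapsto q(l)\sigma(f)$ is an open homomorphism of $\Gamma$ onto $G$. Its kernel $N$ meets the open subgroup $L'$ in $\ker q$, and $N/\ker q$ embeds in $\Phi$. So $N$ is discrete and torsion-free.

Let $\Phi$ act freely and properly by isometries on the hyperbolic plane $\mathbb H^2$. Then $\Gamma$ acts properly on $\R\times E\times\mathbb H^2$, preserving the complete metric $dt^2+e^{2t}(g_E+g_{\mathbb H^2})$, and some point has trivial stabilizer. This metric has $\sec\le-1$. The subgroup $N$ has finite stabilizers, so it acts freely. The quotient by $N$ is a complete connected manifold with $\sec\le-1$. On it $G=\Gamma/N$ acts properly, and some point has trivial stabilizer. Apply Lemma~\ref{lem:rigid} and rescale.
\end{proof}

\section{Isometry groups of negatively curved proper metric spaces}\label{sec:lc}

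We need two standard constructions.

The first is Reshetnyak's gluing theorem \cite[II.11.1]{bh}. Let $X$ be a proper $\CAT(\kappa)$ space with $\kappa\le0$. Suppose that proper $\CAT(\kappa)$ spaces $X_i$ are glued to $X$ along the members of a locally finite family of nonempty closed convex sets, each of which is isometrically identified with a convex subset of the corresponding $X_i$. Then the result is a proper $\CAT(\kappa)$ space in which $X$ and all $X_i$ are convex. Indeed, each bounded set involves only finitely many gluings.

The second is the parabolic cone. For a proper $\CAT(0)$ space $Y$, let $\Con(Y)$ be $\R\times Y$ with the distance given by
$$\cosh d\bigl((t,y),(t',y')\bigr)=\cosh(t-t')+\tfrac12e^{t+t'}d(y,y')^2.$$
This is the warped product $\R\times_{e^t}Y$, and it is a proper $\CAT(-1)$ space \cite{ab}. Isometries of $Y$ extend to it, and closed convex subsets of $Y$ give closed convex subsets of it. For a Hadamard manifold $(Y,g)$ it is the Hadamard manifold $(\R\times Y,dt^2+e^{2t}g)$.

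Note also that an open subgroup of an almost connected group has finite index and is almost connected.

\begin{Pro}\label{pro:tree}
Let a locally compact Polish group $\Gamma$ act without inversions on a locally finite tree $T$, with open almost connected vertex stabilizers. Suppose that $\Gamma$ also acts isometrically on a Hadamard manifold $B$ with $\sec\le-1$, and that the vertex stabilizers act properly on $B$. Then $\Gamma$ is isomorphic to $\Iso(Z)$ for a proper, geodesically complete $\CAT(-1)$ space $Z$.
\end{Pro}
\begin{proof}
We divide the proof into four steps.

\smallskip
\textbf{S1.} \emph{A faithful action on a $\CAT(0)$ space.}
Fix a vertex $o$ with stabilizer $U$, and let $W_0$ be the kernel of the action of $U$ on $B$. Choose compact normal subgroups $W_0\supset W_1\supset\cdots$ of $U$ with Lie quotients and trivial intersection. Applying Proposition~\ref{pro:ext} repeatedly, we get $U$-equivariant totally geodesic inclusions of Hadamard manifolds
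$$B=E_0\subset E_1\subset E_2\subset\cdots$$
such that $U$ acts properly on $E_n$ with kernel $W_n$. Let $P_n=E_n\times[n,n+1]$. Let $\Theta$ be the union of the $P_n$, where $E_n\times\{n+1\}$ is identified with its image in $P_{n+1}$. By the gluing theorem, $\Theta$ is a proper $\CAT(0)$ space.

Glue $\Gamma\times_U\Theta$ to $B\times T$ by identifying $[\gamma,(b,0)]$ with $(\gamma b,\gamma o)$. This attaches one copy of $\Theta$ at each vertex of the orbit of $o$. We obtain a proper $\CAT(0)$ space $Y$ on which $\Gamma$ acts isometrically.

By a \emph{piece} of $Y$ we mean a set $B\times e$, where $e$ is an edge of $T$, or a translate of some $P_n$. The pieces form a countable, invariant, locally finite cover of $Y$ by closed convex sets. Each piece $P$ is the product of a Hadamard manifold $E$ and an interval. Its stabilizer $\Gamma_P$ is open and almost connected, acts properly on $E$, and acts trivially on the interval. So $\Gamma_P$ acts properly on the Hadamard manifold $\bar P=E\times\R\supset P$. The pointwise stabilizer of $P_n$ is $W_n$. In particular $\Gamma$ acts faithfully on $Y$.

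\smallskip
\textbf{S2.} \emph{The space $Z$.}
Let $\Gamma$ act diagonally on $Y\times Y$, and hence on $\Con(Y\times Y)$. For an ordered pair of pieces $(P,P')$, the almost connected group $\Gamma_{P,P'}=\Gamma_P\cap\Gamma_{P'}$ acts properly on the Hadamard manifold $\Con(\bar P\times\bar P')$. Its image $Q_{P,P'}$ in the isometry group of that manifold is closed. It is therefore a Lie group with finitely many components. Proposition~\ref{pro:ext} gives a Hadamard manifold
$$M_{P,P'}\supset\Con(\bar P\times\bar P')\qquad\text{with}\qquad\sec\le-\tfrac14,\quad\Iso(M_{P,P'})=Q_{P,P'}.$$
We make this choice for one pair in each $\Gamma$-orbit of pairs and transport it to the other pairs by induction of the action. We arrange that the inclusion above has codimension at least $2$, and that different orbits receive manifolds of different dimensions.

Glue each $M_{P,P'}$ to $\Con(Y\times Y)$ along $\Con(P\times P')$. The result $Z$ is a proper $\CAT(-1/4)$ space with a continuous isometric action of $\Gamma$. This action is faithful by S1. Call the manifolds $M_{P,P'}$ \emph{blocks}. They form a locally finite cover of $Z$ by closed convex sets.

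A nontrivial geodesic segment meets finitely many blocks, each in a subsegment. So it has a nontrivial final subsegment in one block, and it can be prolonged within that block. Local geodesics in $Z$ are geodesics and $Z$ is complete. Hence $Z$ is geodesically complete.

\smallskip
\textbf{S3.} \emph{On each block, an isometry $\psi$ of $Z$ agrees with an element of $\Gamma$.}
Let $\Sigma$ be the closed set of points that lie in two or more blocks. For a block $M$, the set $M\cap\Sigma$ lies in a closed submanifold of codimension at least $2$. So $M\setminus\Sigma$ is connected and dense in $M$. It is also open in $Z$.

We claim that no point $z\in\Sigma$ has a neighbourhood that is a topological manifold. Suppose that $z$ lies in distinct blocks $M$ and $M'$ and has a connected open manifold neighbourhood $O$. Since $O$ meets $M\setminus\Sigma$, it has the same dimension as $M$. By invariance of domain, $O\cap M$ is open in $O$. It is also closed in $O$, so $O\subset M$. This is impossible, because $O$ meets $M'\setminus\Sigma$.

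Thus the blocks are exactly the closures of the components of the set of manifold points of $Z$, and $\psi$ permutes them. By the choice of dimensions, $\psi(M_{P,P'})=\gamma M_{P,P'}$ for some $\gamma\in\Gamma$. The restriction of $\gamma^{-1}\psi$ to $M_{P,P'}$ belongs to $Q_{P,P'}$. So there is $\gamma_{P,P'}\in\Gamma$ that agrees with $\psi$ on $M_{P,P'}$.

\smallskip
\textbf{S4.} \emph{The isometry $\psi$ belongs to $\Gamma$.}
By S3,
$$\psi(t,y,y')=(t,\gamma_{P,P'}y,\gamma_{P,P'}y')\qquad\text{for }y\in P,\ y'\in P'.$$
Fix $y$. The second coordinate of $\psi(t,y,y')$ is constant as $y'$ ranges over any one piece. Since $Y$ is connected and the pieces form a locally finite closed cover, this coordinate does not depend on $y'$. Likewise the third coordinate does not depend on $y$. Taking $y=y'$, we find a single map $f\colon Y\to Y$ with $\psi(t,y,y')=(t,f(y),f(y'))$. This map agrees with $\gamma_{P,P'}$ on $P\cup P'$.

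For a piece $P$ let $F(P)$ be the closed set of elements of $\Gamma$ that agree with $f$ on $P$. We have shown that any two of these sets intersect. The set $F(P_n)$ is a coset of $W_n$. So the sets $F(P_n)$ are compact and decreasing, and their intersection is a single element $\gamma$. Each $F(P)$ meets every $F(P_n)$, so by compactness it contains $\gamma$.

Hence $\gamma^{-1}\gamma_{P,P'}$ fixes $P$ and $P'$ pointwise. It therefore lies in $\Gamma_{P,P'}$, has trivial image in $Q_{P,P'}$, and acts trivially on $M_{P,P'}$. This shows that $\psi=\gamma$ on every block. So $\Iso(Z)=\Gamma$. Halving all distances makes $Z$ a $\CAT(-1)$ space.
\end{proof}

It remains to show that every locally compact Polish group is covered by a group of this kind.

\begin{Lem}\label{lem:hnn}
Every locally compact Polish group $G$ is isomorphic to $\Gamma/N$, where $\Gamma$ satisfies the hypotheses of Proposition~\textup{\ref{pro:tree}} and $N$ is a discrete torsion-free normal subgroup of $\Gamma$.
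\end{Lem}
\begin{proof}
By van Dantzig's theorem $G$ has an open almost connected subgroup $U_1$. Let $W$ be the largest compact normal subgroup of $U_1$, and let $L$ be the identity component of the Lie group $U_1/W$. The largest compact normal subgroup of $L$ is normal in $U_1/W$, so it is trivial. Let $U=G^0W$ be the preimage of $L$, which is open, and let $\rho\colon U\to L$ be the quotient map.

We have $L\cong G^0/(G^0\cap W)$. So $G^0\cap W$ is the largest compact normal subgroup of $G^0$, and it is normal in $G$. Conjugation by $g\in G$ therefore induces an automorphism $\alpha_g$ of $L$. Put $V_g=U\cap g^{-1}Ug$. We claim that
\begin{equation}\label{eq:compat}
\rho(gug^{-1})=\alpha_g(\rho(u))\qquad(u\in V_g).
\end{equation}
Both sides are homomorphisms on $V_g=G^0(V_g\cap W)$, and they agree on $G^0$. The left side maps $V_g$ onto $L$, so it maps $V_g\cap W$ to a compact normal subgroup of $L$. Hence both sides are trivial on $V_g\cap W$, which proves \eqref{eq:compat}.

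Take $q\colon L'\to L$ and $H$ from Lemma~\ref{lem:cover}, and put
$$\tilde U=\{(l,u)\in L'\times U:q(l)=\rho(u)\},\qquad\tilde V_g=\{(l,u)\in\tilde U:u\in V_g\}.$$
The projection $\tilde U\to L'$ is onto and has compact kernel. So $\tilde U$ is almost connected, and its open subgroups $\tilde V_g$ have finite index. By \eqref{eq:compat}, the formula
$$\varphi_g(l,u)=(\hat\alpha_gl\hat\alpha_g^{-1},gug^{-1})$$
defines an isomorphism of topological groups $\tilde V_g\to\tilde V_{g^{-1}}$.

Choose $g_1,g_2,\ldots$ with $G=\bigcup_ig_iU$. Let $\Gamma$ be the HNN extension of $\tilde U$ with stable letters $s_1,s_2,\ldots$ and relations $s_ixs_i^{-1}=\varphi_{g_i}(x)$ for $x\in\tilde V_{g_i}$. Each $s_i$ conjugates one open subgroup of $\tilde U$ homeomorphically onto another. Hence $\Gamma$ has a group topology in which $\tilde U$, with its own topology, is open (cf.\ \cite[\S8.B]{ch}). The index of $\tilde U$ is countable, so $\Gamma$ is locally compact and Polish.

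The assignments $(l,u)\mapsto u$ and $s_i\mapsto g_i$ define a continuous open homomorphism of $\Gamma$ onto $G$. Its kernel $N$ meets $\tilde U$ in $\ker q\times\{e\}$, so $N$ is discrete. Every element of finite order in $\Gamma$ is conjugate into $\tilde U$, so $N$ is torsion-free.

The assignments $(l,u)\mapsto l$ and $s_i\mapsto\hat\alpha_{g_i}$ define a continuous homomorphism $\Gamma\to H$ that is proper on $\tilde U$. Let $B$ be the Hadamard manifold given by Theorem~\ref{thm:cusp} for $H$. Then $\Gamma$ acts on $B$, and $\tilde U$ and its conjugates act properly.

Finally, consider the Bass--Serre tree of $\Gamma$. At each vertex it has finitely many edges corresponding to each letter $s_i$. Replace every vertex by a ray with vertices $0,1,2,\ldots$, and attach the edges corresponding to $s_i$ at the vertices numbered $i$. The new tree $T$ is locally finite. The group $\Gamma$ acts on it without inversions, and all vertex stabilizers are conjugates of $\tilde U$.
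\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Suppose first that $G$ is almost connected. Its quotient by some compact normal subgroup is a Lie group with finitely many components. By Theorem~\ref{thm:cusp}, $G$ acts properly on a Hadamard manifold with $\sec\le-1$. Apply Proposition~\ref{pro:tree}, with $T$ a single vertex.

In general, write $G=\Gamma/N$ as in Lemma~\ref{lem:hnn}, and let $\Gamma=\Iso(Z)$ as in Proposition~\ref{pro:tree}. The discrete group $N$ acts properly on $Z$, and it acts freely because it is torsion-free. So $X=Z/N$ is a proper geodesic space, and $Z\to X$ is its universal covering and a local isometry. In particular $X$ is geodesically complete and locally $\CAT(-1)$.

Since $N$ is normal, $\Gamma$ acts on $X$. The kernel of this action is the deck group $N$. Every isometry of $X$ lifts to a homeomorphism of $Z$ that preserves lengths of curves, that is, to an element of $\Gamma$. Hence $\Iso(X)=\Gamma/N=G$.
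\end{proof}

The curvature of our manifolds is in general unbounded below. We saw in the Introduction that this cannot be avoided while $\sec\le-1$. The following question is left open by our methods.

\begin{Prb}
Is every connected Lie group the isometry group of a Hadamard manifold with $-1\le\sec\le0$?
\end{Prb}

\end{document}
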